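\documentclass[11pt,onecolumn,aps,amsmath,amssymb,nofootinbib]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\done}{\hfill$\Box$\medskip}
\newcommand{\ZZ}{\mathbb Z_2\times\mathbb Z_2}

\begin{document}

\title{Supersymmetric Pati-Salam Models from Intersecting D6-Branes\\ with Arbitrary Hidden Sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the supersymmetric $U(4)_C\times U(2)_L\times U(2)_R$ models with an odd number $N\ge3$ of families that can be built from factorizable D6-branes on the Type IIA orientifold of $T^6/(\ZZ)$. Any number of two-tori may be tilted, the wrapping numbers are unbounded, and the hidden sector may contain branes with negative tadpole contributions. The proof needs no computer. We show that $N=3$, that exactly one two-torus is tilted, and that there are exactly $46$ visible sectors and $68$ complete models. Earlier searches, which filled the hidden sector with filler branes, found $33+4$ of the visible sectors. Five of the other nine are left-right exchanges of known ones, and four are entirely new. One of these four has equal $SU(2)_L$ and $SU(2)_R$ couplings and four confining $USp(2)$ groups. For every hidden sector the wrapping numbers are at most $5$ in absolute value. One visible sector has unified tree-level couplings, and in all others two of the squared couplings differ by a factor of at least $7/5$.
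\end{abstract}

\maketitle

\section{Introduction}

Intersecting D6-branes on the $T^6/(\ZZ)$ orientifold give chiral four-dimensional vacua with ${\cal N}=1$ supersymmetry \cite{CSU,CPS}. Cveti\v c, Li and Liu \cite{CLL} built three-family Pati-Salam models there from three unitary stacks $a,b,c$. Li, Mansha and Sun \cite{LMS} enlarged the list by random and supervised scans. They found models with a wrapping number $5$, observed that exchanging $b$ and $c$ generally changes the physics, and asked whether larger wrapping numbers improve gauge coupling unification.

He, Li and Sun \cite{HLS} then carried out an exhaustive computer search under the condition $I_{ac}I_{ac'}=0$. It gave $33$ inequivalent models, with wrapping numbers up to $5$ and one case of unification. They noted that they had no short direct proof of finiteness. Li, Sun, Sun and Wu \cite{LSSW} relaxed the condition on $c$ and found four more classes.

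All these searches cancel the remaining tadpoles with filler branes. This restricts the visible sector too, because it may then exceed none of the four tadpoles. A supersymmetric brane can contribute negatively to a tadpole, and hidden branes of this kind rescue otherwise inconsistent visible sectors, as in the model of Marchesano and Shiu \cite{MS}. Varying the hidden sector of a known model \cite{CLMN,MLW} does not test this possibility. Negative contributions are the main difficulty in the finiteness proof of Douglas and Taylor \cite{DT} and in the computer enumerations of Refs.~\cite{RT,LS}.

Here we solve the Pati-Salam problem with these contributions included, for all odd $N\ge3$ at once. We replace the unknown hidden sector by one condition: its total charge lies in a certain convex cone. The cone sharpens the pairwise inequalities used in Refs.~\cite{DT,RT}. Together with a parity argument, it reduces the classification to a few elementary cases.

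Section~\ref{sec:rules} gives the model building rules and the cone. Section~\ref{sec:models} states and proves the classification. Section~\ref{sec:pheno} compares it with earlier lists and discusses the gauge couplings. Section~\ref{sec:future} treats non-factorizable hidden branes, and Section~\ref{sec:concl} concludes. The models are tabulated in the Appendix.

\section{$T^6/(\ZZ)$ Orientifolds with Intersecting D6-Branes}
\label{sec:rules}

We use the background and conventions of Refs.~\cite{CLL,LMS}, without fluxes. A stack wraps $(n^1,l^1)\times(n^2,l^2)\times(n^3,l^3)$, and its orientifold image has $l^i\to-l^i$. Let $k$ be the number of tilted two-tori. On a rectangular torus, $(n^i,l^i)$ is a coprime pair. On a tilted torus it is either a coprime pair of odd integers, in which case we call the stack \emph{odd} there, or twice a coprime pair of opposite parity. Square brackets $[n,l]$ denote absolute values. Note that $[2,2]$ never occurs.

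To each stack we attach two vectors, with entries numbered $0,1,2,3$:
\begin{equation}
\begin{aligned}
X&=(n^1n^2n^3,\,-n^1l^2l^3,\,-l^1n^2l^3,\,-l^1l^2n^3),\\
Y&=(l^1l^2l^3,\,-l^1n^2n^3,\,-n^1l^2n^3,\,-n^1n^2l^3).
\end{aligned}
\end{equation}
They are $-(A,B,C,D)$ and $-(\tilde A,\tilde B,\tilde C,\tilde D)$ in the notation of Ref.~\cite{LMS}. We often use the name of a stack for its vector $X$. The intersection numbers are
\begin{equation}
I_{ab}=2^{-k}\prod_i(n_a^il_b^i-n_b^il_a^i),\qquad
I_{ab'}=-2^{-k}\prod_i(n_a^il_b^i+n_b^il_a^i),
\end{equation}
so that $I_{ab}+I_{ab'}=-2^{1-k}\,Y_a\cdot X_b$.

\subsection{The RR Tadpole Cancellation Conditions}

A stack $e$ of $2r_e$ branes carries $U(r_e)$, or $USp(2r_e)$ if it lies along an O6-plane. The tadpole conditions are
\begin{equation}\label{tad}
\sum_e r_eX_e=(8,8,8,8).
\end{equation}
The K-theory conditions require $\sum_er_eY_e$ to be even. They follow from Eq.~\eqref{tad} when a torus is tilted. For example, if the third is tilted, then $Y\equiv(X_3,X_2,X_1,X_0)$ mod $2$.

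\subsection{Conditions for Supersymmetric D6-Branes}

Supersymmetry requires positive moduli $x=(x_0,x_1,x_2,x_3)$, defined up to scale, such that every stack satisfies
\begin{equation}\label{susy}
\sum_I x_IY_I=0,\qquad \sum_I X_I/x_I>0.
\end{equation}
There are three types of solution \cite{CPS}. For a filler brane, $X$ has one non-zero entry, equal to $2^k$. For a Z-type brane it has two positive and two zero entries. For an NZ-type brane it has three positive entries and one negative entry. In the last case $X_IY_I$ is non-zero and independent of $I$, so $\sum_Ix_I/X_I=0$.

Write
\[
X=(X_0,X_1,R,S),\quad n=|n^1|,\quad l=|l^1|,\quad p=|n^2n^3|,\quad q=|l^2l^3|,\quad w=x_3R+x_2S,
\]
and put $\rho=x_0/x_1$. For $nl\ne0$, the equality in Eq.~\eqref{susy} reads $l^2(x_0X_1+x_1X_0)=n^2w$. A non-filler brane with $(R,S)\neq(0,0)$ is therefore of one of three kinds.
\begin{itemize}
\item[I.] $R,S>0$. Then $X=(-mp,mq,R,S)$ with $m=\pm n$, and $l^2(qx_0-px_1)=mw$. This includes $m=0$. With $\lambda=p/q\le RS$ we have $X_0=-\lambda X_1$, and $X_1$ has the sign of $\rho-\lambda$.
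\item[II.] $RS<0$. Then $X=(np,nq,R,S)$ with $np,nq\ge1$, and $l^2(qx_0+px_1)=nw$.
\item[III.] $RS=0$. Then $X$ is $(u,0,R,0)$ or $(0,u,0,S)$, with a zero wrapping number on torus 2, or $(0,u,R,0)$ or $(u,0,0,S)$, with one on torus 3. Supersymmetry sets $x_1$ (if $X_0=u$) or $x_0$ (if $X_1=u$) equal to $n^2w/(l^2u)$. This is at most $uw$, since $n$ divides $u$.
\end{itemize}
In each case $l$ divides $R$ and $S$, and $l^2pq=|RS|$. Also,
\begin{equation}\label{one}
X_1=1\quad\Longrightarrow\quad x_0+x_1X_0=w/l^2 .
\end{equation}

Define the convex cone
\begin{equation}
K=\Big\{Z\in\mathbb R^4:\ \sum_I Z_Iv_I^2/x_I\ge0\ \text{ whenever }\sum_Iv_I=0\Big\}.
\end{equation}
In the variables $Z_I/x_I$ this is the known description of the hyperbolicity cone of the third elementary symmetric polynomial \cite{Sanyal}. We need only the following properties.

\begin{lemma}\label{cone}
Every sum of vectors $X$ of supersymmetric branes lies in $K$. For $Z\in K$:

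{\rm(K1)} If $I\neq J$, then $Z_I/x_I+Z_J/x_J\ge0$, with equality only if $Z_I=Z_J=0$.

{\rm(K2)} If $Z_I<0$, then the other entries are positive and $x_I/|Z_I|\ge\sum_{J\ne I}x_J/Z_J$.
\end{lemma}

\pf Taking $v_I=-v_J=1$ and the other entries zero gives the inequality in (K1). So a negative entry $Z_I$ forces the others to be positive. By the Cauchy-Schwarz inequality, the minimum of $\sum_{J\ne I}Z_Jv_J^2/x_J$ at fixed $v_I$ is then $v_I^2/\sum_{J\neq I}(x_J/Z_J)$. For such $Z$, membership in $K$ is thus equivalent to the inequality in (K2). That inequality also gives the equality statement in (K1). Filler and Z-type branes have $X\ge0$, and NZ-type branes satisfy (K2) with equality. \done

We will repeatedly use one consequence: a vector of $K$ with a zero entry has no negative entry.

\subsection{T-Duality and Equivalent Models}

Permutations of the tori, and T-dualities that exchange $n^i$ and $l^i$ up to sign on two tori, generate all permutations of the index $I$ \cite{CLL,RT}. The permutation $\sigma=(01)(23)$ leaves each torus in place, while $(23)$ exchanges tori 2 and 3. A hat denotes the image under $\sigma$.

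We identify models related by these operations, by replacing a stack with its orientifold image, or by reversing its signs on two tori. Brane positions and Wilson lines are not counted. As in Ref.~\cite{LMS}, the exchange $b\leftrightarrow c$ is not treated as an equivalence.

\section{Supersymmetric Pati-Salam Model Building}
\label{sec:models}

\subsection{Construction and Main Result}

The visible sector consists of non-filler stacks $a,b,c$ with $r_a=4$ and $r_b=r_c=2$. It has $N$ families if
\begin{equation}\label{fam}
I_{ab}+I_{ab'}=N=-(I_{ac}+I_{ac'}),\quad\text{that is,}\quad -Y_a\cdot b=Y_a\cdot c=\Delta\equiv2^{k-1}N .
\end{equation}
The hidden sector is any collection of supersymmetric factorizable stacks. By Eq.~\eqref{tad} and Lemma~\ref{cone}, the vectors
\begin{equation}
V=b+c,\qquad T=(8,8,8,8)-4a,\qquad H=T-2V=\sum_{\rm hidden}r_hX_h
\end{equation}
lie in $K$. Replacing $a$ by its image reverses $Y_a$, so the problem is symmetric in $b$ and $c$.

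\begin{theorem}\label{main}
Suppose a supersymmetric Pati-Salam model, with any hidden sector, has an odd number $N\ge3$ of families. Then $N=3$ and $k=1$. Up to equivalence and $b\leftrightarrow c$, its visible sector is one of the $25$ in Table~\ref{tab:models}. All of these occur, and they give exactly $46$ inequivalent visible sectors.
\end{theorem}

From now on $N\ge3$ is odd. Thus $\Delta\ge3$ and $\Delta\ne4$ once $k\geq 1$, and $\Delta=3$ means $N=3$, $k=1$.

\begin{lemma}
Let $e$ be $b$ or $c$.

{\rm(P1)} No torus contributes even factors to both $I_{ae}$ and $I_{ae'}$. On a rectangular torus both factors are odd.

{\rm(P2)} There is a tilted torus on which $a$ and $e$ are both odd.
\end{lemma}

\pf The two factors from torus $i$ differ, up to sign, by $2n_e^il_a^i$ if it is rectangular and by $n_e^il_a^i$ if it is tilted. They have the same parity unless the torus is tilted and both stacks are odd on it. Both claims follow because $I_{ae}+I_{ae'}$ is odd. \done

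\begin{lemma}\label{astack}
Up to equivalence, $a=(P,1,0,0)$ or $a=(-M,M,1,1)$, with positive integers $P$ and $M$.
\end{lemma}

\pf Suppose two entries of $a$ exceed $1$, say $a_2$ and $a_3$. By (K1), $T_2=T_3=0$. Hence $a_2=a_3=2$ and $b_2=b_3=0$, so $l_b^1=0$. If $|l_a^1|=2$, torus 1 violates (P1). If $|l_a^1|=1$, then $a$ has $[2,1][2,1]$ or $[1,2][1,2]$ on tori 2 and 3. These tori are then rectangular, and $b$ violates (P2). So at most one entry exceeds $1$. Finally, $a_2=a_3=1$ implies $|a_0|=|a_1|$. \done

\subsection{Models with a Z-Type $U(4)$ Stack}

Here $a$ is $[1,0][\gamma\nu,1][\gamma\mu,1]$, where we may take $\mu\le\nu$ coprime, and $P=\gamma^2\mu\nu$. Torus 1 is rectangular, so $k\le2$. By (P1), $b$ and $c$ have odd $l$, and by (P2), $\gamma$ is odd. Supersymmetry of $a$ allows us to set $x_2=\nu$ and $x_3=\mu$. The stacks $b,c$ then satisfy
\begin{equation}\label{wd}
\mu R-\nu S=\pm d,\qquad w=\mu R+\nu S>0,\qquad 4\mu\nu RS=w^2-d^2,
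\end{equation}
with opposite signs and $d=\Delta/\gamma$. Such a stack is of kind I, III or II according as $w>d$, $w=d$ or $w<d$.

Call the two stacks $y,z$, with $w_y\ge w_z$. For a positive integer $t$ we have $(V_2,V_3)=(t\nu,t\mu)$, and hence
\begin{equation}
w_y+w_z=2t\mu\nu,\qquad H=(8-4P-2V_0,\ 4-2V_1,\ 8-2t\nu,\ 8-2t\mu).
\end{equation}
Applying (K1) to $H_2,H_3$ gives $t\le2/\mu+2/\nu$, strictly unless $\mu=\nu=1$. So $t\le4$ if $\nu=1$, $t\le2$ if $\mu=1<\nu$, and $t=1$ if $\mu\ge2$.

\subsubsection{There is no model with $P\ge3$}

For $P\geq3$, (K2) applied to $T$ gives
\begin{equation}\label{large}
x_0\ge(P-2)\Big(x_1+\frac{\mu+\nu}2\Big),\qquad\text{so}\quad\rho>P-2 .
\end{equation}

\emph{(a) $\gamma=1$ and $t=2$.} Then $\mu=1$, $\nu=P$ and $H_2<0$. So $H_0,H_1>0$, that is, $V_0\le3-2\nu<0$ and $V_1\le1$. Since $V\in K$, we get $V_1=1$. One stack $e$ is of kind I with $e_1\ge1$. The other, $\tilde e$, has $\tilde e_1\le0$ and is of kind I or III.

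If $\tilde e$ is of kind I, both stacks have $S=1$, their values of $R$ are $\nu\pm d$, and $\lambda<\rho\le\tilde\lambda$. This gives the contradiction
\[
2\nu-3\le-V_0=\lambda e_1+\tilde\lambda\tilde e_1\le\lambda\le\nu-d .
\]
If $\tilde e$ is of kind III, then $e_1=1$, so $e$ is $[1,l][n^2,1][n^3,1]$ with $l$ odd. For $\tilde e=(u,0,\tilde R,0)$, the stack $e$ has $S=2$, so torus 3 is rectangular. For $\tilde e=(u,0,0,\tilde S)$, it has $R=2\nu$, so torus 2 is rectangular. In both cases $\tilde e$ violates (P2).

\emph{(b) $\gamma\ge3$ and $t=4$.} Then $\nu=1$, $\rho>7$ and $H\ge0$. So $V_0\le-14$ and $V_1\le2$. As $w_z\le4$, the stack $z$ has $\lambda\le3$ if it is of kind I, and $z_0+7z_1>0$ in every case. Thus $y_0+7y_1<0$, which requires $y$ to be of kind I with $y_1>0$ and $\lambda>7$.

Since $w_y\le7$, it follows that $y$ is $[y_1,1][R,1][S,1]$ with $(R,S)=(4,2)$, $(5,2)$ or $(4,3)$, up to $(23)$. The first violates (P2). In the other two, $w_z=1$, so $z_0,z_1\ge0$. Then $V_0\le-14$ forces $y_1=2$ and $z_1=0$. So $z$ is of kind III, $d=1$, $(R,S)=(4,3)$ and $z=(u,0,0,1)$. Torus 2 is rectangular, and $z$ violates (P2).

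\emph{(c) $\gamma=t=1$, or $\gamma\ge3$ and $t\le3$.} We claim that a stack of kind I among $y,z$ has $RS\le P-2$, with equality only if the other stack is of kind II. For $\gamma\ge3$ and $\nu\ge2$, Eq.~\eqref{wd} gives $RS<4\mu\nu<P-2$. For $\gamma\ge3$ and $\nu=1$, we have $R+S\le5$, so $RS\le6<P-2$. For $\gamma=t=1$, Eq.~\eqref{wd} gives
\[
R_yS_y=P+R_zS_z-w_z .
\]
This proves the claim if $z$ is of kind II, or of kind III, where $w_z=d\ge3$. If both stacks are of kind I, then $\mu\geq2$ and $RS\le(\mu-1)(\nu-1)<P-2$.

By Eq.~\eqref{large}, each stack of kind I therefore has $X_1\ge1$, and $V_0+(P-2)V_1>0$. The latter says $H_0+(P-2)H_1<0$, whereas $H_0+\rho H_1\ge0$ by (K1). Hence $H_1>0$, and $V_1$ is $0$ or $1$.

Suppose $V_1=1$. The stack with $X_1=0$ is of kind III and has $w=d$. The other has $X_0>2-P$, so Eqs.~\eqref{one} and \eqref{large} give
\[
\tfrac12(P-2)(\mu+\nu)<2t\mu\nu-d .
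\]
For $\gamma\ge3$ this fails, because the left side is at least $7\mu\nu$. For $\gamma=1$ and $P\ge4$ it fails, because $\mu+\nu\ge5$ and $d\ge3$. For $P=3$ it gives $d=3$, so both stacks are of kind III. Then $x_0\le3$ by Eq.~\eqref{one}, while $H_0\le-6$, $H_2=2$ and $x_2=3$. This contradicts (K2).

So $V_1=0$, and the stacks are $(u,0,t\nu,0)$ and $(u',0,0,t\mu)$. By (P2), tori 2 and 3 are both tilted, so all these entries are even. Hence $t=2$ and $\gamma\ge3$. Since $H_0<0$, we need $H_2>0$, that is, $\nu=1$. Then $d=2$, $\gamma=N$, and
\begin{equation}\label{E2}
a=(N^2,1,0,0),\qquad\{b,c\}=\{(u,0,2,0),\,(u',0,0,2)\},\qquad k=2 .
\end{equation}
Here $H=(H_0,4,4,4)$ with $H_0\le-36$, so $\rho>9$.

To exclude this we look at individual hidden branes. Each has $R+S\ge0$ and $R\equiv S$ mod $2$, and the total of $R+S$ is $8$. A brane with $R+S=8$ has $R=S=4$, because all others then have $R=S=0$. It could have $\lambda\ge9$ only with $[4,1]$ on tori 2 and 3, which are tilted. So every hidden brane of kind I has $\lambda\le9<\rho$, with $\lambda=9$ only if $R=S=3$.

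All hidden branes thus satisfy $X_0+9X_1\ge0$. As $H_0+9H_1\le0$, each satisfies it with equality, so each is a filler or has $R=S=3$. The latter must occur because $H_0<0$. Fillers contribute multiples of $4$, so $H_2=4$ is impossible.

\subsubsection{The case $P=2$}

Now $\mu=1$, $\nu=2$, and only torus 3 is tilted. The numbers $d=N$, $w_y$ and $w_z$ are odd.

If $t=1$, then $(w_y,w_z)=(3,1)$. So $z$ is of kind II and $y$ is not of kind I. Hence $H_0\le-2$, which forces $V_1=z_1=1$. Equation~\eqref{one} gives $x_0<1$, while (K2) gives $x_0>|H_0|x_2/H_2\ge1$.

So $t=2$. Then $H\ge0$, that is, $V_0\le0$ and $V_1\le2$, and $(w_y,w_z)$ is $(7,1)$ or $(5,3)$. If $z$ is of kind II, then $y$ is of kind I and $y_1=z_1=1$. As $w_y$ is prime, $y$ has $l=1$. Equation~\eqref{one} then gives both $x_0<w_z$ and $x_0>w_y$, which is impossible.

Hence $z$ is of kind III and $d=3$. Both stacks are odd on torus 3, so $z=(u,0,3,0)$ and $y=(-m,2m,1,2)$. The bounds on $V$ give $u=m=1$. The two factorizations of $z$ give Model 7$(\xi)$.

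\subsubsection{The case $P=1$}

Now $x_2=x_3=1$, $d=\Delta$ and $w=R+S\equiv d$ mod $2$. We may use both $\sigma$ and $(23)$. Since $w_z\le4$, the stack $z$ is of kind II or III.

\emph{(a) $z$ is of kind III.} Then $d=3$, and we take torus 3 to be the tilted one. Up to $\sigma$, $z=(u,0,3,0)$. For $u\le2$ this is the brane $B_\xi$ of Table~\ref{tab:branes}, with $x_1=\xi\in\{u/3,3u\}$.

If $w_y=5$, then $y=(-m,4m,1,4)$ and $4x_0-x_1=5m$. Also $t=4$, so $H\ge0$, that is, $4m\le2$ and $u-m\le2$. The value $m=-1$ would give $u=1$ and $x_1>5$, although $x_1\le3$. So $m=0$ and $u\le2$, which is Model 5$(\xi)$.

If $w_y=3$, then $y=(0,u',0,3)$ and $H=(4-2u,4-2u',2,2)$. For $u,u'\le2$ this is Model 6$(\xi,\eta)$. Otherwise, up to $\sigma$, $u\ge3$ and $u'=1$, so $x_0$ is $1/3$ or $3$. Now (K2) reads $x_0\ge(u-2)(x_1+2)$. Hence $x_0=3$, $u=3$ and $x_1\le1$. The two factorizations of $z$ give $x_1=1/9$ or $9$, so we are left with
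\begin{equation}\label{E1}
a=(1,1,0,0),\qquad\{b,c\}=\{(3,0,3,0),\,(0,1,0,3)\},\qquad x=(3,\tfrac19,1,1).
\end{equation}
Here $H=(-2,2,2,2)$, so some hidden brane is of kind I with $R+S\le4$. Its condition $l^2(3q-p/9)=mw$ makes $l^2p$ a multiple of $9$. This contradicts $1\le l^2p\le RS\le4$.

\emph{(b) $z$ is of kind II and $y$ is of kind I.} Then $(w_y,w_z,d)$ is $(5,1,3)$, $(7,1,3)$ or $(7,1,5)$, and both stacks have $l=1$. Write $(z_0,z_1)=(np,nq)$ and $(y_0,y_1)=(-mp',mq')$, and use $\sigma$ to make $m\ge0$. Supersymmetry gives
\[
qx_0+px_1=n,\qquad q'x_0-p'x_1=mw_y .
\]
If $m\ge1$, then $n>x_0>5/q'$, so $V_1\ge n+q'\ge5$. Thus $H_1<0$ and $t=3$. Then (K2) gives $x_1>2V_1-4>n$, contradicting the first equation.

So $m=0$ and $(V_0,V_1)=(np,nq)$, with $pq=(d^2-1)/4$. If $d=5$, then $t=4$ and $H\ge0$, which is incompatible with $pq=6$. So $d=3$ and $\{p,q\}=\{1,2\}$, and (K1) gives $n=1$. Take torus 3 to be tilted. Up to $\sigma$, $z=(2,1,2,-1)$. The stack $y$ is $(0,0,1,4)$, with one allowed factorization, or $(0,0,2,5)$, with two. These are Models 2, 3 and 4.

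\emph{(c) $z$ is of kind II and $y$ is of kind II or III.} The stack $z$ has $|R|\ne|S|$, so $pq\ge2$. We use $\sigma$ to make $z_0\ge2$. Then $H_0\le0$.

If $H_0<0$, then $V_1=z_1=1$, the stack $y$ is of kind III, and $2t=d+w_z\le6$. So $w_z=1$ and $t\ge2$. Equation~\eqref{one} gives $x_0<1$, while (K2) gives $x_0>2|H_0|/(8-2t)\ge1$.

Hence $H_0=0$ and $H\ge0$. This forces $(z_0,z_1)=(2,1)$ and $(y_0,y_1)=(0,1)$. So $z$ has $\{|R|,|S|\}=\{l,2l\}$, which gives $w_z=l$ and $w_y=d=3l$. Since $4l\le8$ and $l$ is odd, $l=1$. Up to $(23)$, $z=(2,1,2,-1)$ and $y=(0,1,0,3)$. The bound $x_0<1$ selects $y=\hat B_{1/3}$. This is Model 1.

\subsection{Models with an NZ-Type $U(4)$ Stack}

Here $a$ is $[M,1][1,1][1,1]$, and
\begin{equation}
x_0=x_1+M(x_2+x_3).
\end{equation}
Put $f(X)=X_1-X_0+M(R+S)$, and name the stacks $b,c$ as $y,z$ so that $f(y)=\Delta=-f(z)$. With $W=H/2$ we have
\begin{equation}\label{sum}
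y+z+W=(4+2M,\ 4-2M,\ 2,\ 2),\qquad f(W)=0 .
\end{equation}
A vector of $K$ with negative entry $0$ has $f>0$, so $W_0\ge0$. Since $x_0>x_1$, (K1) gives $W_0+W_1\ge0$. In terms of $E(X)=X_0+X_1$,
\begin{equation}\label{E}
E(y)+E(z)\le8 .
\end{equation}

\begin{lemma}
We may assume that $y$, $z$ and $W$ all have $R,S\ge0$.
\end{lemma}

\pf Suppose two of these vectors, $Z$ and $Z'$, have $Z_2<0$ and $Z'_1<0$. Both have positive entry $3$. The third vector then has entry $3$ at most zero, so its other entries are non-negative. By Eq.~\eqref{sum},
\[
Z_0+Z_0'\le4+2M,\qquad Z_1\le|Z_1'|+4-2M,\qquad Z_2'\le|Z_2|+2 .
\]
Adding (K2) for $Z$ and $Z'$ gives
\[
x_1\Big(\frac1{|Z_1'|}-\frac1{Z_1}\Big)+x_2\Big(\frac1{|Z_2|}-\frac1{Z_2'}\Big)>x_0\Big(\frac1{Z_0}+\frac1{Z_0'}\Big)\ge\frac{2x_0}{2+M}.
\]
For $M=1$ the left side is at most $\frac23(x_1+x_2)<\frac23x_0$. For $M\ge2$ it is at most $\frac23x_2$, while the right side exceeds $x_2$. So no such pair exists.

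If $M\ge2$ and $Z_2<0$, then $Z_1>0$, and Eq.~\eqref{sum} supplies a vector with $Z_1'<0$. Hence no entry $2$ is negative, and likewise no entry $3$. If $M=1$, we may permute the tori freely. Negative entries then occur in at most one of the positions $1,2,3$, and we take it to be position $1$. \done

It follows that $V_2,V_3\le2$. If either equals $2$, then $W\ge0$, and so
\begin{equation}\label{V1}
V_1\le4-2M .
\end{equation}
In cases (a)--(c) below, one of $y,z$ is of kind I. We call it $e$, and the other $\tilde e$.

\emph{(a) $e$ has $(R,S)=(1,1)$.} Supersymmetry gives $e=(-M,M,1,1)$. So $e=y$ and $\Delta=4M$, which requires $M=N\ge3$. The stack $z$ has $R,S\le1$ and differs from $y$, so it is not of kind I. Thus $z\ge0$ and $E(z)\ge\Delta\ge12$, contradicting Eq.~\eqref{E}.

\emph{(b) $e$ has $(R,S)=(2,2)$.} Then $\tilde e$ has $l^1=0$. If $e$ has $l=1$, tori 2 and 3 are rectangular as in Lemma~\ref{astack}, and $\tilde e$ violates (P2). If $l=2$, supersymmetry gives $m=2M$. But no torus admits both $[2M,2]$ and $[M,1]$.

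\emph{(c) $e$ has $(R,S)=(2,1)$, up to $(23)$.} Then Eq.~\eqref{V1} holds, and $\tilde e\ge0$ has $R=0$ and $S\le1$. The stack $e$ is $(-m,2m,2,1)$ or $(-2m,m,2,1)$. In the first case, $2x_0-x_1=m(x_2+2x_3)$ gives $m>M$ and $V_1\ge4$, which is impossible.

In the second case $e$ is $[n,1][2,1][1,1]$, and torus 3 is tilted by (P1). We have
\begin{equation}
f(\tilde e)=-3(M+m),\qquad x_1=(M-m)x_2+(M-2m)x_3,
\end{equation}
so $m<M$. Suppose $\tilde e$ has $S=1$. It cannot have $[1,0]$ on the tilted torus, so $\tilde e=(0,u,0,1)$ with $u=-4M-3m$ and $m<0$. Then $ux_2\ge x_0>(2M-m)x_2$, so $-m>3M$. This gives $V_1=-4M-2m>2M$, contradicting Eq.~\eqref{V1}.

Hence $\tilde e=(u,v,0,0)$, with
\[
u,v\ge1,\qquad u-v=3(M+m)\neq0,\qquad m+v\le4-2M .
\]
If $M+m<0$, these give $2M+2\le-2m\le M+3$. So $(M,m,u,v)=(1,-2,1,4)$, which is Model 11. If $M+m>0$, they give $1-M\le m\le3-2M$. Together with $m<M$, this leaves
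\[
(M,m,u,v)=(1,0,4,1),\quad(1,0,5,2),\quad(2,-1,4,1).
\]
In all four cases $\Delta=3$ and $\tilde e$ is odd on torus 3. This allows two factorizations of $(5,2,0,0)$ and one of each other vector. The last three cases are Model 8, Models 9 and 10, and Model 12.

\emph{(d) Neither stack is of kind I.} Then $y,z\ge0$. Up to $(23)$, $z$ is $(v+\Delta,v,0,0)$ or $(MR+\Delta,0,R,0)$. So $z_0\ge4$ and $E(z)\ge\Delta+\min(M,2)$. Equation~\eqref{E} excludes $y=(u,u+\Delta,0,0)$. Up to $(23)$, there are two forms left.

First let $y=(u,0,R,0)$, with $u=MR-\Delta$. If $R=1$, then $M\ge4$ and $x_1\le(M-3)x_3$. But (K2) for $T$ gives $x_1>(M-2)x_3$. If $R=2$, then $u\geq1$ and Eq.~\eqref{V1} give $M=2$, $\Delta=3$ and $z=(u',0,0,S)$. Torus 1 is rectangular, so (P2) requires both other tori to be tilted. This contradicts $k=1$.

Now let $y=(0,u,R,0)$, with $\Delta=u+MR$. From $Mx_3<x_0\le uRx_3$ and Eq.~\eqref{E},
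\[
uR>M,\qquad 2u+MR+\min(M,2)\le8 .
\]
These force $M=1$ and $\Delta\le4$. Thus $\Delta=3$ and $uR=2$. Supersymmetry of $y$ gives $x_0/x_3=2^{\pm1}$, so $x_0=2x_3$ and $x_1<x_0/2$. As $W_0\le2$, (K2) excludes $W_1<0$. So $y,z,W\ge0$, and a permutation of the tori takes $y$ to $(0,0,2,1)$. This is case (c).

\medskip
We have shown that Table~\ref{tab:models} is exhaustive. Conversely, substitution shows that each entry satisfies Eqs.~\eqref{susy} and \eqref{fam}. Each $H$ is even and non-negative, so fillers complete the model.

The $25$ unordered pairs of coupling ratios in the Appendix are distinct, so the entries are inequivalent. The two ratios agree only for the four Models 6$(\xi,\xi)$, in which $\sigma$ exchanges $b$ and $c$. There are therefore $2\cdot21+4=46$ visible sectors. This proves Theorem~\ref{main}. \done

\subsection{The Hidden Sectors}

We use the branes of Table~\ref{tab:branes}, with torus 3 tilted. A hidden stack in the homology class of a visible one is understood to be displaced from it.

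\begin{theorem}\label{hidden}
Each visible sector has one completion by fillers alone. Its other completions have the following non-filler parts, with the rest of $H$ supplied by fillers:
\[
\begin{array}{l|l}
\text{Model}&\text{non-filler hidden branes}\\\hline
1&2\hat A;\quad 4\hat A\\
5(\frac13),\ 5(3),\ 6(3,\frac13)&2A\\
6(\frac23,\frac23),\ 6(6,6)&2\hat A\\
6(\frac13,\frac13)&2A;\quad2\hat A;\quad2A+2\hat A;\quad F+\hat B_{1/3};\quad\hat F+B_{1/3}\\
6(3,3)&2A;\quad2\hat A;\quad2A+2\hat A;\quad G+C;\quad\hat G+\hat C
\end{array}
\]
There are exactly $68$ complete models.
\end{theorem}

\pf Suppose first that there is a hidden NZ-type brane $h$. Then $H-h\in K$, and by (K1), $H$ has at most one zero entry. This leaves Models 2 and 8 and seven of the Models 6.

In Model 8, $H_2=0$, so we can choose $h$ with $h_2<0$. Then $4\ge10/h_0+5/h_1+1/h_3$, so $h_1\ge2$. If $h_1=2$, the condition $H-h\in K$ gives $h_0\le4$. If $h_1\ge3$, it gives $h_0\le3$ and $h_3=1$. Both contradict the inequality.

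In the other models $H\le(2,2,2,2)$. By (K1), if two entries of $h$ exceed $1$, they both equal $2$. Three entries $2$ would require $[2,1]$ on every torus. So $h$ is a permutation of $(-m,m,1,1)$, $(-1,1,2,2)$ or $(-4,1,2,2)$. For some ordering $I,J,J',J''$ of the indices, supersymmetry requires
\[
x_I=x_J+m(x_{J'}+x_{J''})\ \text{ with }m\in\{\tfrac12\}\cup\mathbb Z_{>0},\qquad\text{or}\qquad x_I=4x_J+2x_{J'}+2x_{J''} .
\]
Up to order and scale, the moduli to be tested are
\[
(1,4,9,9),\ (1,1,3,3),\ (1,3,3,9),\ (1,2,3,3),\ (1,3,3,18),\ (2,3,3,9),\ (1,1,3,6).
\]
Only the first two satisfy such a relation, and only the one with $m=\frac12$. The first belongs to Model 2, where $H-h$ would have both a negative and a zero entry. The second belongs to Models 6$(\frac13,\frac13)$ and 6$(3,3)$. There the tilt of torus 3 allows only $h=F,\hat F$ and $h=G,\hat G$, respectively. The remainder $H-h$ is a permutation of $(1,3,0,0)$. Its entries are odd, so it contains a Z-type brane. This brane must fix a ratio of moduli equal to $3^{\pm1}$, so it is the whole remainder and is the one listed.

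Now suppose that all hidden branes satisfy $0\le X\le H$. A Z-type brane fixes the ratio of the two moduli at its zero entries.
\begin{itemize}
\item In Models 3, 4 and 7, $H$ has one non-zero entry, so only fillers fit.
\item In Models 1 and 5 the ratio is $1$. The absolute wrapping numbers on tori 2 and 3 are then proportional, up to order. This gives $\hat A$ or $A$, or else an entry of at least $8$.
\item In Model 8 the ratios are $4$, $5/4$ and $5/2$. Only $(4,1,0,0)$ fits, and it leaves an odd entry that cannot be filled.
\item In Models 9--12 the brane has $[2,0]$ on torus 3, so its ratio is $1$ or $2^{\pm1}$. But $x_1/x_2$ is $7/5$, $11$, $23$ or $4$.
\item In Models 2 and 6 the entries are at most $2$, so the ratio is again $1$ or $2^{\pm1}$. The second value occurs only for $\xi=2\eta$, with the brane $(0,0,1,2)$, and this leaves an odd entry that cannot be filled. The first gives $A$, and also $\hat A$ if $\xi=\eta$.
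\end{itemize}
Since $H$ and the filler vectors are even, $A$ and $\hat A$ have even multiplicities. Requiring them to fit in $H$ gives the list. Models other than 6$(\xi,\xi)$ count twice, so the total is $46+2(2+3)+(2+5+5)=68$. \done

The three variants of Model 6$(\frac13,\frac13)$ made from $A$ and $\hat A$ are those of Ref.~\cite{CLMN}. The variants of Model 5 appear in Ref.~\cite{MLW}. We have not seen the others in the literature.

\section{Preliminary Phenomenological Studies}
\label{sec:pheno}

\emph{Comparison with earlier lists.} The condition $I_{ac}I_{ac'}=0$ of Ref.~\cite{HLS} fails exactly when the $U(2)_R$ stack does not have $[1,1]$ on the tilted torus. Among the $46$ sectors this happens once each for Models 4, 7 and 10, twice for Model 5, and eight times for Model 6. The remaining $46-13=33$ agree in number with the computer search of Ref.~\cite{HLS}.

The four classes of Ref.~\cite{LSSW} are Model 4 and the left-right exchanges of Models 5$(3)$, 5$(6)$ and 10. Five of the other nine sectors are left-right exchanges of models among the $33$. The last four are 6$(3,3)$, 6$(6,6)$, 6$(6,3)$ and the exchange of 6$(6,3)$. Up to orientifold images they have
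\begin{equation}
(I_{ab},I_{ab'})=(1,2),\qquad(I_{ac},I_{ac'})=(-2,-1).
\end{equation}
Neither $U(2)$ stack is parallel to $a$ or its image on any torus, so they cannot be obtained from those lists by exchanging $b$ and $c$. For the same reason they lack the ${\cal N}=2$ Higgs sector used in Ref.~\cite{CLL} to break the Pati-Salam symmetry.

As an example, Model 6$(3,3)$ has
\[
a=(1,0)(1,1)(1,-1),\qquad b=(1,1)(1,0)(1,-3),\qquad c=(1,1)(0,-1)(3,1),
\]
with $x=(3,3,1,1)$ and filler group $USp(2)^4$. The one-loop coefficient of the $i$-th filler group is $-6+2|I_{ai}|+|I_{bi}|+|I_{ci}|$ \cite{CLL}. Its values are $-5,-5,-1,-1$, so all four groups are confining in the sense of Refs.~\cite{CLL,LMS}.

\emph{Gauge couplings.} At tree level a unitary stack has $g^{-2}\propto\sum_IX_I/x_I$ \cite{LMS}. The resulting ratios are given in the Appendix. They show that, for any hidden sector:
\begin{itemize}
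\item $g_a=g_b=g_c$ holds only for Model 6$(\frac13,\frac13)$, which has six completions.
\item $g_b=g_c$ holds only for Models 6$(\xi,\xi)$, with $g_a^2/g_b^2=1,2,5,10$.
\item Outside the unified sector, $\max g^2/\min g^2\ge7/5$ among $a,b,c$. Equality holds only for Model 9, a sector with wrapping number $5$ found in Ref.~\cite{LMS}.
\end{itemize}

\emph{Wrapping numbers.} By Theorems~\ref{main} and \ref{hidden}, no visible or hidden wrapping number exceeds $5$ in absolute value. In particular, no factorizable hidden sector turns the configurations with wrapping numbers $6$ to $10$ printed in Ref.~\cite{LMS} into supersymmetric three-family models. Some other entries there are also absent from our table. For instance, in the entry with $g_a^2=\frac{71}{63}g_b^2$, the stack $a$ requires $x_1=x_3$. The stack $b=(2,-1)(1,1)(1,1)$ then requires $x_0+2x_2+x_3=0$, which has no positive solution.

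\section{Non-Factorizable Branes and Future Model Building}
\label{sec:future}

Most of the proof does not need the hidden branes to be factorizable, or even flat.

\begin{proposition}
Let $a,b,c$ be factorizable and $N\ge3$ odd. Let the hidden branes wrap arbitrary compact special Lagrangian cycles, calibrated like the O6-planes. Then, up to equivalence and $b\leftrightarrow c$, the visible sector is in Table~\ref{tab:models} or has the form \eqref{E2} or \eqref{E1}.
\end{proposition}

\pf The proof of Theorem~\ref{main} uses only $H\in K$, except to exclude \eqref{E2} and \eqref{E1}. So it suffices to show that $H\in K$.

Write the complex coordinates as $s_i+it_i$. The calibration is $\omega_0+\omega_1+\omega_2+\omega_3$, where $\omega_0=ds_1\wedge ds_2\wedge ds_3$ and the $\omega_i$ are the diagonal entries of
\[
\tau_{ij}=-\tfrac12\sum_{j',j''}\epsilon_{jj'j''}\,ds_i\wedge dt_{j'}\wedge dt_{j''} .
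\]
The period of $\omega_I$ over a cycle is $X_I/x_I$, up to a common positive factor. In these variables $K$ is closed, convex and invariant under permutations. It is therefore enough to show that the values of the $\omega_I$ on each calibrated plane $\Pi$ lie in $K$.

For a factorizable plane this is Lemma~\ref{cone}, which does not use integrality. Every element of $SU(3)$ has the form $ODO'$ with $O,O'\in SO(3)$ and $D$ diagonal. Hence $\Pi=O\Pi_0$ with $\Pi_0$ factorizable and calibrated. The form $\omega_0$ is invariant under $O$, and $\tau$ is diagonal on $\Pi_0$, so
\[
\omega_i(\Pi)=\sum_jO_{ij}^2\,\omega_j(\Pi_0).
\]
The matrix $(O_{ij}^2)$ is doubly stochastic, and so is a convex combination of permutation matrices. The claim follows. \done

We do not know whether non-factorizable hidden branes can complete \eqref{E2} or \eqref{E1}. These are the only visible sectors that a search with such branes needs to examine.

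\section{Discussions and Conclusions}
\label{sec:concl}

We have determined all supersymmetric $U(4)_C\times U(2)_L\times U(2)_R$ models of factorizable D6-branes on this orientifold with an odd number of families greater than one. They have three families and one tilted torus. There are $46$ visible sectors and $68$ complete models. The inequality $H\ge0$, assumed in earlier searches, turns out to be a consequence of the other conditions. Neither larger wrapping numbers nor other factorizable hidden sectors can improve tree-level unification in this class.

The classification does not cover $N=1$, even $N$, electroweak groups on filler branes, or backgrounds with fluxes or rigid cycles. Lemma~\ref{cone} applies unchanged to the first three of these problems.

\appendix*
\section{Supersymmetric Pati-Salam Models}

The third torus is tilted throughout. The parameters $\xi,\eta$ take the values $\frac13,\frac23,3,6$. We set $u_\xi=1$ for $\xi=\frac13,3$ and $u_\xi=2$ for $\xi=\frac23,6$. The filler completion of a model has hidden group $\prod_IUSp(H_I)$.

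\begin{table}[h]
\caption{Named branes. In the last two rows $u=1,2$.}\label{tab:branes}
\footnotesize
\begin{tabular}{|c|c|c||c|c|c|}\hline
&wrapping numbers&$X$&&wrapping numbers&$X$\\\hline
$A$&$(1,0)(1,1)(1,-1)$&$(1,1,0,0)$&$\hat A$&$(0,-1)(1,1)(1,1)$&$(0,0,1,1)$\\
$C$&$(3,1)(1,0)(1,-1)$&$(3,0,1,0)$&$\hat C$&$(3,1)(0,-1)(1,1)$&$(0,3,0,1)$\\
$F$&$(1,1)(2,1)(1,-1)$&$(2,1,2,-1)$&$\hat F$&$(1,1)(1,-2)(1,1)$&$(1,2,-1,2)$\\
$G$&$(1,1)(1,2)(-1,-1)$&$(-1,2,1,2)$&$\hat G$&$(1,1)(2,-1)(1,-1)$&$(2,-1,2,1)$\\
$B_{u/3}$&$(u,3)(1,0)(1,-1)$&$(u,0,3,0)$&$\hat B_{u/3}$&$(u,3)(0,-1)(1,1)$&$(0,u,0,3)$\\
$B_{3u}$&$(u,1)(1,0)(1,-3)$&$(u,0,3,0)$&$\hat B_{3u}$&$(u,1)(0,-1)(3,1)$&$(0,u,0,3)$\\\hline
\end{tabular}
\end{table}

\begin{table}[h]
\caption{The $25$ visible sectors up to $b\leftrightarrow c$. Model 5 has four members, and Model 6 has ten, with $\xi\ge\eta$. The $U(4)$ stacks are $A$, $A^*=(1,0)(2,1)(1,-1)$ and $L_M=(M,1)(1,1)(-1,-1)$.}\label{tab:models}
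\scriptsize
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
Model&$a$&$b$&$c$&$x$&$H$&$g_a^2/g_b^2,\ g_a^2/g_c^2$\\\hline
1&$A$&$F$&$\hat B_{1/3}$&$(1,1,3,3)$&$(0,0,4,4)$&$\frac53,\ 1$\\
2&$A$&$F$&$(0,-1)(1,4)(1,1)$&$(1,4,9,9)$&$(0,2,2,2)$&$\frac{17}9,\ \frac49$\\
3&$A$&$F$&$(0,-1)(2,5)(1,1)$&$(2,5,12,12)$&$(0,2,0,0)$&$\frac{11}6,\ \frac56$\\
4&$A$&$F$&$(0,-1)(2,1)(5,1)$&$(10,1,12,12)$&$(0,2,0,0)$&$\frac76,\ \frac{35}{66}$\\
5$(\xi)$&$A$&$B_\xi$&$(0,-1)(1,4)(1,1)$&$(\xi/4,\xi,1,1)$&$(4-2u_\xi,4,0,0)$&$\frac{4u_\xi+3\xi}5,\ \xi$\\
6$(\xi,\eta)$&$A$&$B_\xi$&$\hat B_\eta$&$(\eta,\xi,1,1)$&$(4-2u_\xi,4-2u_\eta,2,2)$&Table~\ref{tab:six}\\
7$(\frac13)$&$A^*$&$B_{1/3}$&$G$&$(8,1,6,3)$&$(0,0,0,4)$&$\frac12,\ \frac{13}6$\\
7$(3)$&$A^*$&$B_3$&$G$&$(4,3,2,1)$&$(0,0,0,4)$&$\frac{21}{10},\ \frac72$\\
8&$L_1$&$(1,0)(4,1)(1,-1)$&$(0,-1)(2,1)(1,1)$&$(10,5,4,1)$&$(4,2,0,2)$&$\frac49,\ \frac{10}9$\\
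9&$L_1$&$(1,0)(5,2)(1,-1)$&$(0,-1)(2,1)(1,1)$&$(14,7,5,2)$&$(2,0,0,2)$&$\frac56,\ \frac76$\\
10&$L_1$&$(1,0)(1,2)(5,-1)$&$(0,-1)(2,1)(1,1)$&$(22,11,1,10)$&$(2,0,0,2)$&$\frac5{14},\ \frac{11}6$\\
11&$L_1$&$(2,1)(2,-1)(1,-1)$&$(1,0)(1,4)(1,-1)$&$(28,23,1,4)$&$(2,0,0,2)$&$\frac{11}6,\ \frac16$\\
12&$L_2$&$(1,0)(4,1)(1,-1)$&$\hat G$&$(26,16,4,1)$&$(4,0,0,2)$&$\frac16,\ \frac76$\\\hline
\end{tabular}
\end{table}

\begin{table}[h]
\caption{Coupling ratios of Models 6$(\xi,\eta)$.}\label{tab:six}
\footnotesize
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|cccccccccc|}\hline
$(\xi,\eta)$&$(\frac13,\frac13)$&$(\frac23,\frac13)$&$(\frac23,\frac23)$&$(3,\frac13)$&$(3,\frac23)$&$(3,3)$&$(6,\frac13)$&$(6,\frac23)$&$(6,3)$&$(6,6)$\\\hline
$g_a^2/g_b^2$&$1$&$2$&$2$&$\frac95$&$\frac{27}{11}$&$5$&$\frac{54}{19}$&$\frac{18}5$&$\frac{22}3$&$10$\\
$g_a^2/g_c^2$&$1$&$1$&$2$&$1$&$2$&$5$&$1$&$2$&$\frac{19}3$&$10$\\\hline
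\end{tabular}
\end{table}

\clearpage
\begin{thebibliography}{99}
\bibitem{CSU} M.~Cveti\v c, G.~Shiu and A.~M.~Uranga, ``Chiral four-dimensional $N=1$ supersymmetric Type IIA orientifolds from intersecting D6-branes,'' hep-th/0107166.
\bibitem{CPS} M.~Cveti\v c, I.~Papadimitriou and G.~Shiu, ``Supersymmetric three family $SU(5)$ grand unified models from Type IIA orientifolds with intersecting D6-branes,'' hep-th/0212177.
\bibitem{CLL} M.~Cveti\v c, T.~Li and T.~Liu, ``Supersymmetric Pati-Salam models from intersecting D6-branes: a road to the Standard Model,'' hep-th/0403061.
\bibitem{LMS} T.~Li, A.~Mansha and R.~Sun, ``Revisiting the supersymmetric Pati-Salam models from intersecting D6-branes,'' arXiv:1910.04530.
\bibitem{HLS} W.~He, T.~Li and R.~Sun, ``The complete search for the supersymmetric Pati-Salam models from intersecting D6-branes,'' JHEP {\bf 08} (2022) 044, arXiv:2112.09632.
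\bibitem{LSSW} T.~Li, Q.~Sun, R.~Sun and L.~Wu, ``Generalized three-family supersymmetric Pati-Salam models from Type IIA intersecting D6-branes,'' arXiv:2511.16565.
\bibitem{MS} F.~Marchesano and G.~Shiu, ``Building MSSM flux vacua,'' hep-th/0409132.
\bibitem{CLMN} C.-M.~Chen, T.~Li, V.~E.~Mayes and D.~V.~Nanopoulos, ``Variations of the hidden sector in a realistic intersecting brane model,'' arXiv:0704.1855.
\bibitem{MLW} A.~Mansha, T.~Li and L.~Wu, ``The hidden sector variations in the ${\cal N}=1$ supersymmetric three-family Pati-Salam models from intersecting D6-branes,'' arXiv:2303.02864.
\bibitem{DT} M.~R.~Douglas and W.~Taylor, ``The landscape of intersecting brane models,'' hep-th/0606109.
\bibitem{RT} V.~Rosenhaus and W.~Taylor, ``Diversity in the tail of the intersecting brane landscape,'' arXiv:0905.1951.
\bibitem{LS} G.~J.~Loges and G.~Shiu, ``134 billion intersecting brane models,'' arXiv:2206.03506.
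\bibitem{Sanyal} R.~Sanyal, ``On the derivative cones of polyhedral cones,'' Adv. Geom. {\bf 13} (2013) 315.
\end{thebibliography}

\end{document}
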